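\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\cd}{\partial}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\ee}{\mathbf e}
\newcommand{\LL}{L_{\frac98,\frac32}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}[1]{\par\medskip\noindent{\bf Proof of Theorem #1:}\ }
\newcommand{\qed}{\hfill$\square$\par}

\begin{document}

\title{On the Box Dimension of the Singular Set\\ of Weak Solutions to the MHD System}
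\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the singular points of a suitable weak solution to the MHD system lying on a plane part of the boundary form a set of parabolic box dimension at most one. For interior singular points we obtain the bound $25/23$. Both bounds are new for the Navier--Stokes equations as well.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a domain and $Q_T=\Omega\times(0,T)$. Let $\Gamma$ be a plane part of $\cd\Omega$, that is, a relatively open subset of $\cd\Omega$ near which $\Omega$ coincides with the half-space $\{x_3>0\}$. We study the size of the singular set for the equations of magnetohydrodynamics in $Q_T$,
\begin{gather}
\cd_tv+(v\cdot\nabla)v-\Delta v+\nabla p=\rot H\times H,\qquad \dv v=0,\label{NS}\\
\cd_tH-\Delta H=\rot(v\times H),\qquad \dv H=0,\label{IND}
\end{gather}
where $v$ is the velocity, $p$ the pressure and $H$ the magnetic field. The wall $\Gamma$ is rigid and perfectly conducting:
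\begin{equation}
v=0,\qquad H_3=0,\qquad \cd_3H_1=\cd_3H_2=0\qquad\text{on }\Gamma\times(0,T).\label{BC}
\end{equation}
We write $W=(v,H)$ and work with the following class.

\medskip\noindent{\bf Definition:} The triple $(v,H,p)$ is a {\it suitable weak solution} if
\begin{itemize}
\item[1)] $W\in L_{2,\infty}\cap W^{1,0}_2$, $v\in W^{2,1}_{\frac98,\frac32}$ and $p\in W^{1,0}_{\frac98,\frac32}$, locally in $(\Omega\cup\Gamma)\times(0,T]$;
\item[2)] (\ref{NS}) holds a.e., $\dv H=0$, the traces of $v$ and $H_3$ on $\Gamma$ vanish, and (\ref{IND}) holds weakly for test fields whose third component vanishes on $\Gamma$;
\item[3)] for a.e.\ $t$ and every smooth $\zeta\ge0$ with compact support in $(\Omega\cup\Gamma)\times(0,T]$ and $\cd_3\zeta|_\Gamma=0$,
\begin{multline}
\int_\Omega\zeta|W|^2(x,t)\,dx+2\int_{Q_t}\zeta|\nabla W|^2\ \le\ \int_{Q_t}|W|^2(\cd_t\zeta+\Delta\zeta)\\
+\int_{Q_t}\Big((|v|^2+2|H|^2+2p)\,v-2(v\cdot H)H\Big)\cdot\nabla\zeta .\label{LEI}
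\end{multline}
\end{itemize}
Here $L_{s,l}$ stands for $L_l$ in time with values in $L_s$ in space. The space $W^{1,0}_{s,l}$ requires $f,\nabla f\in L_{s,l}$, and $W^{2,1}_{s,l}$ requires in addition $\nabla^2f,\cd_tf\in L_{s,l}$.

Near $\Gamma$ this is the class introduced by Vyalov and Shilkin \cite{VS}, who also proved existence. Their energy inequality is written with $\rot H$ and turns into (\ref{LEI}) after integration by parts. Away from the boundary it is the usual class \cite{HX}, since there 1) follows from $W\in L_{2,\infty}\cap W^{1,0}_2$ and $p\in L_{3/2}$ by linear theory. For $H=0$ we get suitable weak solutions of the Navier--Stokes equations.

\section{Main Results}

For $z_0=(x_0,t_0)$ let $Q(z_0,r)=B(x_0,r)\times(t_0-r^2,t_0)$. The symbol $\cQ(z_0,r)$ means $Q(z_0,r)\cap\{x_3>0\}$ if $x_0\in\Gamma$ (the {\it boundary case}) and $Q(z_0,r)$ if $x_0\in\Omega$ (the {\it interior case}). Its closure is always assumed to lie in $(\Omega\cup\Gamma)\times(0,T]$.

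A point is {\it regular} if $W$ is H\"older continuous in a relative neighborhood of it. All other points of $(\Omega\cup\Gamma)\times(0,T]$ form the singular set $\Sigma$. If $\mathcal N(X,r)$ is the least number of balls of radius $r$ in the parabolic metric $\max\{|x-y|,|t-t'|^{1/2}\}$ that cover $X$, the (upper) box dimension of $X$ is
$$\dim_BX=\limsup_{r\to0}\frac{\log\mathcal N(X,r)}{\log(1/r)} .$$

\begin{theorem}\label{T1}
For every $\ga>0$ there is $\ep_0(\ga)>0$ with the following property. Let $(v,H,p)$ be a suitable weak solution, $\cQ=\cQ(z_0,r)$, and
$$\cG=1+r^{-1/2}\|W\|_{L_{2,\infty}(\cQ)}+r^{-1}\|\nabla p\|_{\LL(\cQ)} .$$
If $x_0\in\Gamma$ and
\begin{equation}
\frac1r\int_{\cQ}\big(|\nabla v|^2+|\nabla H|^2\big)\,dxdt\ \le\ \ep_0(\ga)\,\cG^{-\ga},\label{crit}
\end{equation}
then $W$ is H\"older continuous on the closure of $\cQ(z_0,r/4)$. The same holds in the interior case if $r^{-3}\int_\cQ|v|^2$ is added to the left-hand side of (\ref{crit}).
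\end{theorem}

\begin{theorem}\label{T2}
For every suitable weak solution and every compact set $X\subset\Gamma\times(0,T]$ we have $\ \dim_B(\Sigma\cap X)\le1$.
\end{theorem}

\begin{theorem}\label{T3}
For every suitable weak solution and every compact set $X\subset\Omega\times(0,T]$ we have $\ \dim_B(\Sigma\cap X)\le\frac{25}{23}$.
\end{theorem}

Caffarelli, Kohn and Nirenberg \cite{CKN} proved that $\mathcal P^1(\Sigma)=0$ for the Navier--Stokes equations, and Seregin \cite{Se1} extended this to a plane boundary. For the MHD system the result is due to He and Xin \cite{HX} in the interior, to Vyalov and Shilkin \cite{VS} on a plane boundary, and to Vyalov \cite{V2} on a curved one. The criterion of \cite{VS}, its version involving only the velocity \cite{KK}, and the variants in \cite{V1} all impose conditions at every small scale. Such criteria control Hausdorff measures; see \cite{CL,CY1,LR} for logarithmic refinements. Theorem \ref{T1} needs one scale only. Since $\cG\le C/r$, it shows that a boundary point is regular as soon as
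$$\liminf_{r\to0}\ r^{-1-\ga}\int_{\cQ(z_0,r)}|\nabla W|^2<\infty\qquad\text{for some }\ga>0 .$$

The box dimension dominates the Hausdorff dimension, and a long series of papers has aimed at lowering its bound to the value $1$ of \cite{CKN}. For the Navier--Stokes equations in the interior it went from $5/3$ \cite{RS} through \cite{Ku} and others to $7/6$ \cite{WY}, and recently to $15/13$ \cite{LCR}. On a plane boundary the first bound is in \cite{CY2}, and the best one known to us is $10/9$, by Wang and Yang \cite{WY}. We know of no better bounds for the MHD system. Theorem \ref{T2} reaches the value $1$, and any smaller bound would lower the Hausdorff dimension in \cite{Se1,VS}. Theorem \ref{T3} improves on \cite{LCR}. We do not prove Theorem \ref{T1} with $\ga=0$, which would give zero Minkowski content, so Theorem \ref{T2} complements the equality $\mathcal P^1=0$ and does not imply it. We also do not reach $1$ in the interior, and we do not treat curved boundaries.

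Two large quantities escape the left-hand side of (\ref{crit}): the pressure and the mean magnetic field. The mean field cannot be removed by a change of frame, so we keep it in the linear part. The nonlinear term then couples only Alfv\'en waves that travel in opposite directions. This mechanism is familiar from the theory of small perturbations of a constant field \cite{BSS,HXY,WZ}; here it is used locally and next to a no-slip wall. For the stationary Navier--Stokes equations in five dimensions, a large constant drift was handled by different means by Li and Yu \cite{LY}, who obtained a one-scale criterion and zero Minkowski content. The choice of a good sphere in Section 6 is close to the pigeonhole argument of Lei and Ren \cite{LR}. The moving frame in Section 7 follows Vasseur \cite{Va}.

The plan is as follows. Section 3 derives boundedness from smallness of the dissipation on a finite range of scales. Section 4 estimates the nonlinear term uniformly in the mean field. Section 5 shows that the scaled dissipation can hardly grow from one scale to a much smaller one. Section 6 combines these facts in a continuity argument and proves Theorem \ref{T1}. Section 7 contains the proofs of Theorems \ref{T2} and \ref{T3}.

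\section{Regularity from Smallness\\ on a Finite Range of Scales}

Let $[\,\cdot\,]_\alpha$ be the H\"older seminorm in the parabolic metric and $[p]$ the spatial mean of $p$. We use the basic $\ep$--regularity theorem, see \cite{HX} for the interior case and \cite[Theorem 2.1]{VS} for the boundary case.

\begin{theorem}\label{basic}
There are absolute constants $\ep_*,c>0$ and $\alpha\in(0,1)$ such that
$$r^{-2}\int_{\cQ(z,r)}\big(|W|^3+|p-[p]|^{3/2}\big)\le\ep_*$$
implies $\ r\sup|W|+r^{1+\alpha}[W]_\alpha\le c\ $ on $\cQ(z,r/2)$.
\end{theorem}

In \cite{VS} the conclusion is worded as H\"older continuity. The displayed bound is the Campanato estimate by which continuity is proved there, through iteration of \cite[Theorem 5.1]{VS} and its interior counterpart.

Now let $\cQ=\cQ(z_0,1)$ with $z_0=(x_0,0)$, and suppose that, for a large number $N$,
\begin{equation}
\|W\|_{L_{2,\infty}(\cQ)}+\|\nabla W\|_{L_2(\cQ)}+\|\nabla p\|_{\LL(\cQ)}\le N.\label{crude}
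\end{equation}

\begin{theorem}\label{finite}
There are absolute constants $\ep_1>0$ and $M\ge4$ such that the following holds for all sufficiently large $N$. Assume (\ref{crude}). Let $z=(x,t)\in\overline\cQ$, $|x-x_0|\le\frac34$, $t\ge-\frac34$. Let $z'$ be the projection of $z$ to $\{x_3=0\}$ in the boundary case, and $z'=z$ otherwise. If
$$\frac1\ell\int_{\cQ\cap(Q(z,\ell)\cup Q(z',\ell))}|\nabla W|^2\le\ep_1\qquad\text{for }\ N^{-M}\le\ell\le N^{-2},$$
then $|W|\le N^{M-2}$ and $[W]_\alpha\le N^{2M}$ on $\cQ\cap Q(z,N^{-M})$.
\end{theorem}

\pf{\ref{finite}}
\step1 For concentric cylinders $\cQ(\ell)$ of either type put
\begin{gather*}
A=\ell^{-1}\|W\|^2_{L_{2,\infty}},\qquad E=\ell^{-1}\|\nabla W\|_{L_2}^2,\qquad C=\ell^{-2}\|W\|_{L_3}^3,\\
D=\ell^{-1}\|\nabla p\|_{\LL},\qquad \Phi=C+D^{3/2}.
\end{gather*}
By the Poincar\'e--Sobolev inequality, $c\,\Phi$ dominates the quantity in Theorem \ref{basic}. From (\ref{LEI}) we get $A(\ell/2)\le c(1+\Phi(\ell))$. For $\theta\le\frac14$, with $A=A(\ell/2)$ and $E=E(\ell)$,
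\begin{align*}
C(\theta\ell)&\le c\,\theta\, C(\ell)+c\,\theta^{-2}A^{1/2}E,\\
D(\theta\ell)&\le c\,\theta^{4/3}\big(D(\ell)+E^{1/2}\big)+c\,\theta^{-1}\big(A^{1/3}E^{2/3}+A^{1/2}E^{1/2}\big).
\end{align*}
The first inequality follows by splitting off the spatial mean of $W$ and using $\|f\|_{L_3}^3\le\|f\|_{L_2}\|f\|_{L_4}^2$.

The second is the usual pressure estimate \cite{Se1,VS}. The last bracket bounds the scaled $\LL$ norm of $|W||\nabla W|$ on $\cQ(\ell/2)$. One subtracts from $(v,p)$ the solution of the Stokes problem in the half-space (or in $\R^3$) with zero data, forced by the nonlinear terms restricted to $\cQ(\ell/2)$, and applies the coercive estimate \cite{So}. The remainder $(\tilde v,\tilde p)$ solves the homogeneous system. By \cite{Se2} (by harmonicity of $\tilde p$ in the interior case), the scaled $L_{9,\frac32}$ norm of $\nabla\tilde p$ on $\cQ(\ell/4)$ is bounded by the scaled $\LL$ norms of $\nabla\tilde v$ and $\nabla\tilde p$ on $\cQ(\ell/2)$. H\"older's inequality gives the factor $\theta^{4/3}$.

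\step2 Hence $E(\ell)\le\ep_1\le1$ implies
$$\Phi(\theta\ell)\le c\,\theta\,\Phi(\ell)+c\,\theta^{-2}\ep_1^{3/4}(1+\Phi(\ell)).$$
Fixing $\theta$ and then $\ep_1$, we obtain $\Phi(\theta\ell)\le\frac12\Phi(\ell)+c\,\ep_1^{3/4}$. Start from any $\ell_0\le N^{-2}$, for which $\Phi(\ell_0)\le cN^3\ell_0^{-2}$. If $\ep_1$ is small enough, Theorem \ref{basic} becomes applicable after $O(\log(1/\ell_0))$ steps, that is, at a radius $r\in[\ell_0^m,\ell_0]$ with an absolute $m$.

\step3 Apply this at $z'$ with $\ell_0=N^{-2}$, and call the resulting radius $r_1$. If $z'=z$ or $x_3\le r_1/4$, we have the bounds on $\cQ\cap Q(z,r_1/4)$. Otherwise we apply it again, to interior cylinders centered at $z$, with $\ell_0=r_1/4$. All radii involved are at least $N^{-3m^2}$, so $M=3m^2+3$ will do. \qed

\section{Estimate of the Nonlinear Term}

Call a vector field {\it symmetric} if its first two components are even in $x_3$ and the third is odd. From now on $v$ and $H$ are extended symmetrically and $p$ evenly. The extended $v$ and $H$ are solenoidal and belong to $W^{1,0}_2$, and (\ref{IND}) holds across the plane $x_3=0$, see \cite[Theorem 6.1]{VS}. For $\beta\ge0$ and $\ee=(1,0,0)$ put
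$$u^\pm=v\pm(H-\beta\ee),\qquad P=p+\tfrac12|H|^2,\qquad \cd^\pm=\cd_t\mp\beta\cd_1 .$$
The pair $u=(u^+,u^-)$ satisfies
\begin{equation}
\begin{gathered}
\cd^\pm u^\pm-\Delta u^\pm+(u^\mp\cdot\nabla)u^\pm+\nabla P=s\,\delta(x_3),\\
\dv u^\pm=0,\qquad (u^++u^-)|_{x_3=0}=0,
\end{gathered}\label{Els}
\end{equation}
where the wall force $s=-2\,\cd_3v|_{x_3=+0}$ is horizontal. The time scale that corresponds to a length $\ell$ is
$$\tau(\ell)=\min\{\ell^2,\ell/\beta\}.$$
Fix a radial $\phi\in C_0^\infty(B(0,1))$ with $\phi\ge0$ and $\int\phi=1$. Let $S_a$ be the convolution in $x$ with $a^{-3}\phi(x/a)$, and let $\dot S_a=S_a-S_{2a}$.

Our first estimate sees neither the pressure nor the wall force.

\begin{theorem}\label{time}
Let $y_3\ge0$, let $I$ be an interval and $Z=B(y,2a)\times I$. Let $U\in W^{1,0}_2(Z)$ be continuous, symmetric and solenoidal, and let $\cd_tU+\nabla P=\dv G+f$ in $Z\cap\{x_3>0\}$. Then for $t\in I$
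\begin{multline*}
|\dot S_aU(y,t)|^2+a^2|\nabla\dot S_aU(y,t)|^2\\
\le c\Big(\frac{\|\nabla U\|^2_{L_2(Z)}}{a|I|}+\frac{\|\nabla U\|_{L_2(Z)}\|G\|_{L_2(Z)}}{a^3}+\frac{\|f\|_{L_1(Z)}^2}{a^6}\Big).
\end{multline*}
\end{theorem}

\pf{\ref{time}}
\step1 By scaling, $a=1$. The kernel of $\dot S_1$ is radial with mean zero, so it is the Laplacian of a function from $C_0^\infty(B(0,2))$. Also $\Delta U=-\rot\rot U$. Using the symmetry of $U$, we can therefore write each component of $\dot S_1U(y,t)$ and $\nabla\dot S_1U(y,t)$ as
$$\varphi(t)=\int_{x_3>0}\Psi\cdot\rot U\,dx .$$
Here $\Psi$ is smooth, supported in $B(y,2)$, has derivatives bounded by absolute constants, and $\Psi_1=\Psi_2=0$ for $x_3=0$.

\step2 Fix $\chi\in C_0^\infty([0,1))$ equal to $1$ near $0$ and such that $\int_0^1\chi=0$. For $k=1,2,4,\dots$ define $\varphi_k$ in the same way as $\varphi$, with $\Psi^k=(1-\chi(kx_3))\Psi$ in place of $\Psi$. Then
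\begin{equation}
|\varphi(t)-\varphi_k(t)|\le c\,k^{-3/2}\|\nabla U(t)\|_{L_2}.\label{appr}
\end{equation}
For the contribution of $\Psi_1,\Psi_2$ this follows from $|\Psi_1|+|\Psi_2|\le cx_3$. The contribution of $\Psi_3$ equals $\int\chi(kx_3)(h(x_3)-h(0))\,dx_3$, where $h=\int\Psi_3(\rot U)_3\,dx_1dx_2$. Integration by parts in $x_1,x_2$ shows that $\|h'\|_{L_2}\le c\|\nabla U(t)\|_{L_2}$, and (\ref{appr}) follows.

\step3 The field $\rot\Psi^k$ is a solenoidal test field supported in $\{x_3>0\}$. Since $\Psi_1,\Psi_2=O(x_3)$, we have $|\rot\Psi^k|\le c$ and $\|\nabla\rot\Psi^k\|_{L_2}\le ck^{1/2}$. Let $\psi_k=\varphi_{2k}-\varphi_k$. By the equation, $\psi_k'=g_k+h_k$ with
$$\|g_k\|_{L_2(I)}\le ck^{1/2}\|G\|_{L_2},\qquad \sum_k\|h_k\|_{L_1(I)}\le c\|f\|_{L_1}.$$
The second bound holds because the supports of $\Psi^{2k}-\Psi^k$ have bounded overlap. Integrating $(\psi_k^2)'$ gives
$$\sup_I|\psi_k|\le c\Big(|I|^{-1/2}\|\psi_k\|_{L_2}+\|\psi_k\|_{L_2}^{1/2}\|g_k\|_{L_2}^{1/2}+\|h_k\|_{L_1}\Big).$$
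By (\ref{appr}), $\|\psi_k\|_{L_2(I)}\le ck^{-3/2}\|\nabla U\|_{L_2}$, so these bounds can be summed over $k$. The function $\varphi_1$ is estimated in the same way. \qed

\medskip
In Sections 4--6 we fix $\ga\in(0,1]$ and write
$$\ep=N^{-2\ga/3},\qquad L=\log N .$$
Constants $c$ may depend on $\ga$, but not on $N$, $\beta$ or the solution, and $N$ is large in terms of $\ga$. The exponents $M,M_1,M_2,\dots$ are absolute.

Let $\beta\le N^2$, $\si=\tau(1)$ and $I_0=(-\si,0)$. Note that $\beta\si\le1$. Let $\cB(r)=B(x_*,r)$, where the center $x_*\in\R^3$ is arbitrary. Dyadic numbers are the numbers $2^{-j}$, $j\ge0$. Let $a_0$ be the least dyadic number with $a_0^2\ge\si$, and let $a_*\in[N^{-M},a_0]$ be dyadic. We consider a continuous symmetric solution of (\ref{Els}) in $\cB(R)\times I_0$ and its mirror image, such that
\begin{align}
&\int_I\int_{B(x,\rho)}|\nabla u|^2\le\ep\rho\quad\text{if }B(x,\rho)\subset\cB(R),\ \rho\ge a_*,\ I\subset I_0,\ |I|\le\tau(\rho),\label{A1}\\
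&\int_{I_0}\int_{\cB(R)}|u|^2\le\ep,\qquad\qquad |u|\le\frac1{Na_*}.\label{A2}
\end{align}

\begin{theorem}\label{null}
There is $R=R(\ga)$ such that (\ref{A1}) and (\ref{A2}) imply
$$(u^\mp\cdot\nabla)u^\pm=\dv F^\pm+f^\pm,\qquad \|F^\pm\|_{L_2(\cB(1)\times I_0)}+\|f^\pm\|_{L_{2,1}(\cB(1)\times I_0)}\le c\,\ep L^2 .$$
\end{theorem}

\pf{\ref{null}}
\step1 Below $a,a',a''$ are dyadic numbers in $[a_*,1]$; there are at most $cL$ of them. Put
$$\bar a=\min\{a,a_0\},\qquad \si_a=\si(\bar a/a_0)^2,\qquad \rho_a=\max\{a,\beta\si_a\}.$$
Then $\bar a^2/4\le\si_a\le\bar a^2$, $\si_a\le\tau(\rho_a)$ and $\rho_a\le1$. Let $\cI_a$ be the partition of $I_0$ into intervals of length $\si_a$. These partitions are nested. For each $a$ we have $(u^\mp\cdot\nabla)u^\pm=\dv F_a^\pm+f_a^\pm$, where
$$F^\pm_a=u^\pm\otimes u^\mp-S_au^\pm\otimes S_au^\mp,\qquad f_a^\pm=(S_au^\mp\cdot\nabla)S_au^\pm .$$
We shall prove the theorem with $F^\pm=F^\pm_{a_0}$ and $f^\pm=f^\pm_{a_0}$. As $F^-_a$ is the transpose of $F_a^+$, we write $F_a$ for either.

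The characteristics of $\cd^\pm$ are the lines $X^\pm_y(t)=y\mp\beta t\ee$. For $r\le R-3$ define
\begin{align*}
\cS(r)&=\sup\int_I\big|S_au^\mp(X_y^\pm(t),t)\big|^2dt,\\
\cF(r)&=\sup\ \rho_a^{-1/2}\|F_{a'}\|_{L_2(B(y,\rho_a)\times I)},\\
\Lambda(r)&=1+\cS(r)+\ep^{-1/2}\cF(r).
\end{align*}
The suprema are over both signs, all $a$, all $a'\le\bar a$, $I\in\cI_a$ and $y\in\cB(r)$. Thus $\cS$ measures each wave along the characteristics of the other one. From $\|u-S_{a'}u\|_{L_2}\le ca'\|\nabla u\|_{L_2}$ and (\ref{A1}),
\begin{equation}
\|F_{a'}\|_{L_2(B(y,\rho_a)\times I)}\le c\,a'\sup|u|\,(\ep\rho_a)^{1/2}.\label{tail}
\end{equation}
Together with (\ref{A2}) this gives $\Lambda(R-3)\le N^{3M}$.

\step2 Fix $r\in[1,R-13]$. Put $\Lambda=\Lambda(r+10)$ and
$$g_a=\Lambda|\nabla u|^2+\Lambda^{-1}|F_{\bar a}|^2 .$$
By (\ref{A1}) and the definition of $\cF$,
\begin{equation}
\int_I\int_{B(x,6\rho_a)}g_{a'}\le c\,\ep\Lambda\rho_a\qquad\text{for } x\in\cB(r+3),\ I\in\cI_a,\ a'\le a.\label{box}
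\end{equation}
For $a\le\frac12$, $I\in\cI_a$ and $y\in\cB(r+5)$ let
\begin{align*}
m^\pm_{a,I}(y)&=\sup_{t\in I}\big(|\dot S_au^\pm|+a|\nabla\dot S_au^\pm|\big)(X_y^\pm(t),t),\\
Z^\pm_{a,I}(y)&=\{(x,t):\ t\in I,\ |x-X^\pm_y(t)|<3a\}.
\end{align*}
Apply Theorem \ref{time} to $U(y,t)=u^\pm(X_y^\pm(t),t)$, with $G=\nabla u^\pm-F^\pm_{\bar a}$ and $f=-f^\pm_{\bar a}$ written in the moving coordinates. (By symmetry the sign of $y_3$ is irrelevant.) The Cauchy inequality gives $\|f\|_{L_1}^2\le ca^3\cS(r+10)\int_{Z^\pm_{a,I}(y)}|\nabla u|^2$. Since $\si_a\le a^2$, we obtain
\begin{equation}
m^\pm_{a,I}(y)^2\le\frac c{a\si_a}\int_{Z^\pm_{a,I}(y)}g_a .\label{cell}
\end{equation}

\step3 We estimate $\cS(r+2)$. Let $y\in\cB(r+2)$, $a\le\frac12$ and $I\in\cI_a$. We have $X_y^+(t)=X^-_{y(t)}(t)$ with $y(t)=y-2\beta t\ee$. For $t\in I$ all tubes $Z^-_{a,I}(y(t))$ lie in a single cylinder $B(x,6\rho_a)\times I$ with $x\in\cB(r+3)$. A given point belongs to $Z^-_{a,I}(y(t))$ only for a set of $t$ of measure at most
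$$\min\{\si_a,3a/\beta\}\le3a\si_a/\rho_a .$$
This is where the opposite directions of the two waves are used. By (\ref{cell}), Fubini's theorem and (\ref{box}),
$$\int_I|\dot S_au^-(X_y^+(t),t)|^2dt\le\int_Im^-_{a,I}(y(t))^2dt\le\frac c{\rho_a}\int_I\int_{B(x,6\rho_a)}g_a\le c\,\ep\Lambda .$$
The other sign is treated in the same way. Now $S_a=S_1+\sum_{a\le a'\le1/2}\dot S_{a'}$, and by (\ref{A2}) the term $S_1u$ contributes at most $c\ep$. Hence
\begin{equation}
\cS(r+2)\le c\,\ep L^2\Lambda.\label{S}
\end{equation}

\step4 We estimate $\cF(r)$. Let $x\in\cB(r)$, $I\in\cI_a$ and $a'\le\bar a$. Then
$$F^+_{a'}=F^+_{a_*}+\sum_{a''<a'}\Big(\dot S_{a''}u^+\otimes S_{a''}u^-+S_{2a''}u^+\otimes\dot S_{a''}u^-\Big).$$
Take $I''\in\cI_{a''}$ with $I''\subset I$. Let $\mathcal Y\subset\cB(r+2)$ be the set of $y$ such that $X_y^+(t)\in B(x,\rho_a)$ for some $t\in I''$. We integrate along these lines and use (\ref{cell}) and $\si_{a''}\ge(a'')^2/4$:
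\begin{align*}
\int_{I''}\int_{B(x,\rho_a)}|\dot S_{a''}u^+|^2|S_{a''}u^-|^2&\le\cS(r+2)\int_{\mathcal Y}m^+_{a'',I''}(y)^2dy\\
&\le c\,\cS(r+2)\int_{I''}\int_{B(x,6\rho_a)}g_{a''}.
\end{align*}
By (\ref{box}) and (\ref{S}), the sum over $I''$ is at most $c\,\ep^2L^2\Lambda^2\rho_a$. The second product is estimated in the same way along the lines $X^-_y$. By (\ref{tail}) and (\ref{A2}), the term $F_{a_*}$ contributes at most $cN^{-1}\ep^{1/2}\le c\ep$ to $\cF(r)$. Summing over $a''$ we get
\begin{equation}
\cF(r)\le c\,\ep L^2\Lambda.\label{F}
\end{equation}

\step5 By (\ref{S}) and (\ref{F}),
$$\Lambda(r)\le1+c\,\ep^{1/2}L^2\Lambda(r+10)\le1+N^{-\ga/4}\Lambda(r+10).$$
Take $R=14+10j$ with $j=\lceil12M/\ga\rceil$. Then $j$ iterations give $\Lambda(11)\le3$. So Steps 2--4 hold with $r=1$ and $\Lambda\le3$. The case $a=1$ of (\ref{F}) is the required bound for $F_{a_0}$.

\step6 It remains to estimate $f^\pm_{a_0}$. Write $\nabla S_{a_0}=\nabla S_1+\sum_{a_0\le a\le1/2}\nabla\dot S_a$. With all norms taken over $\cB(1)\times I_0$, we have by (\ref{A1}) and (\ref{A2})
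$$\|(S_{a_0}u^\mp\cdot\nabla)S_1u^\pm\|_{L_{2,1}}\le\|S_{a_0}u\|_{L_2}\|\nabla S_1u\|_{L_{\infty,2}}\le c\,\ep .$$
For $a\ge a_0$ we have $\si_a=\si$, so (\ref{cell}), (\ref{box}) and (\ref{S}) yield
\begin{align*}
\|(S_{a_0}u^\mp\cdot\nabla)\dot S_au^\pm\|^2_{L_{2,1}}&\le\si\,\cS(2)\,a^{-2}\int_{\cB(2)}m^\pm_{a,I_0}(y)^2dy\\
&\le c\,\cS(2)\int_{I_0}\int_{\cB(6)}g_a\le c\,\ep^2L^2 .
\end{align*}
Summation over $a$ finishes the proof. \qed

\section{Passage to a Smaller Scale}

We keep the setting of Theorem \ref{null}. In addition we assume the rough bound
\begin{equation}
[u]_\alpha+\|P\|_{L_1}+\|s\|_{L_1}+\|\Delta u\|_{\mathcal M}\le N^{M_1}\qquad\text{on }\cB(1)\times I_0,\label{A3}
\end{equation}
where $\|\cdot\|_{\mathcal M}$ is the total variation of a measure. Fix $\kappa=\kappa(\ga)\in(0,1]$ and put $K=N^\kappa$.

\begin{theorem}\label{decay}
If (\ref{A1}), (\ref{A2}) and (\ref{A3}) hold, then for all $\theta\in(0,1]$
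$$\int_{-\theta\si}^0\int_{\cB(\theta)}|\nabla u|^2\ \le\ c\,\theta K\int_{I_0}\int_{\cB(1)}|\nabla u|^2+N^{-5\ga/4}.$$
\end{theorem}

\pf{\ref{decay}}
\step1 We may assume $\theta\le1/K$. Write $Z_\theta=\cB(\theta)\times(-\theta\si,0)$. Let $n=n(\ga)$ be a large integer, to be chosen in Step 6. Take $\varrho\in C_0^\infty(0,1)$ with $\int\varrho=1$ and $\int\nu^j\varrho(\nu)\,d\nu=0$ for $1\le j<n$. We average along the two families of characteristics and over horizontal squares:
\begin{align*}
Y^\pm g(x,t)&=\int\varrho(\nu)\,g\Big(x\pm\frac{\beta\si\nu}K\ee,\ t-\frac{\si\nu}K\Big)d\nu,\\
Y^0g(x,t)&=\iint\varrho(\nu_1)\varrho(\nu_2)\,g\Big(x_1-\frac{\nu_1}K,\ x_2-\frac{\nu_2}K,\ x_3,\ t\Big)d\nu_1d\nu_2 .
\end{align*}
Let $Y=(1-Y^+)(1-Y^-)(1-Y^0)$. We also need the mollifier
$$Jg(x,t)=\int\varrho(\nu)\,S_\omega g(x,t-\omega\nu)\,d\nu,\qquad\omega=N^{-M_2},$$
with $M_2\ge3$, so that $\omega\le\si/K$. These operators use only earlier times, and only points within distance $c/K$ in space and $c\si/K$ in time. We split
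$$u=(1-J)u+(1-Y)Ju+YJu .$$

\step2 Let $d=(1-J)u$. By (\ref{A3}), on $Z_{1/2}$ we have $|d|\le cN^{M_1}\omega^{\alpha/2}$ and $\|\Delta d\|_{\mathcal M}\le cN^{M_1}$. Integration by parts with a spatial cut-off gives
$$\int_{Z_{1/4}}|\nabla d|^2\le c\sup|d|\,\|\Delta d\|_{\mathcal M}+c\sup|d|^2\le N^{-2},$$
once $M_2$ is fixed large enough in terms of $M_1$ and $\alpha$.

Next, $1-Y=Y^++Y^-(1-Y^+)+Y^0(1-Y^+)(1-Y^-)$. The Cauchy inequality in time, respectively in $(x_1,x_2)$, gives
$$\int_{Z_\theta}|Y^\pm g|^2\le c\,\theta K\int_{Z_{1/4}}|g|^2,\qquad \int_{Z_\theta}|Y^0g|^2\le c\,\theta^2K^2\int_{Z_{1/4}}|g|^2 .$$
Hence $\int_{Z_\theta}|\nabla(1-Y)Ju|^2\le c\,\theta K\int_{Z_1}|\nabla u|^2$. It remains to prove that
\begin{equation}
\|\nabla YJu\|_{L_2(Z_\theta)}\le c\,\ep L^2+N^{-1}.\label{goal}
\end{equation}
This suffices, because $\ep^2=N^{-4\ga/3}$.

\step3 Consider in $\R^3\times\R$ the linear problem
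\begin{equation}
\begin{gathered}
\cd^\pm U^\pm-\Delta U^\pm+\nabla P^\pm=g^\pm+\tilde s\,\delta(x_3),\qquad\dv U^\pm=q^\pm,\\
(U^++U^-)|_{x_3=0}=0,\qquad U|_{t<-\si}=0,
\end{gathered}\label{lin}
\end{equation}
for symmetric $U^\pm$, with an unknown horizontal force $\tilde s$. The data $g^\pm$, $q^\pm$ are finite measures with compact support. We take the Laplace transform in $t$, with variable $\la$, and the Fourier transform in $x$, with variable $k=(\xi,\eta)\in\R^2\times\R$. Put
$$\la_\pm=\la\mp i\beta\xi_1,\qquad E_\pm=\frac{1-k\otimes k/|k|^2}{\la_\pm+|k|^2},\qquad V^\pm=E_\pm\hat g^\pm-\frac{ik}{|k|^2}\,\hat q^\pm .$$
The equations give $\hat U^\pm=V^\pm+E_\pm\hat{\tilde s}$. The condition on the plane says that the horizontal part $(\hat U^++\hat U^-)_h$ has zero integral in $\eta$. Therefore
\begin{equation}
\hat U^\pm=V^\pm-E_\pm\,\mathsf B^{-1}\int(V^++V^-)_h(\la,\xi,\eta')\,d\eta',\label{formula}
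\end{equation}
where $\mathsf B$ is the horizontal block of $\int(E_++E_-)\,d\eta$. Explicitly, with $\varkappa_\pm=(\la_\pm+|\xi|^2)^{1/2}$ and $\mathsf p=\xi\otimes\xi/|\xi|^2$,
$$\mathsf B=\pi\Big(\frac1{\varkappa_+}+\frac1{\varkappa_-}\Big)(1-\mathsf p)+\pi\Big(\frac1{\varkappa_++|\xi|}+\frac1{\varkappa_-+|\xi|}\Big)\mathsf p .$$
For $\operatorname{Re}\la>0$ all four fractions lie in the sector $|\arg|<\pi/4$, so they cannot cancel. Both eigenvalues of $\mathsf B^{-1}$ are thus comparable in modulus to $\min|\varkappa_\pm|$, uniformly in $\beta$.

\step4 Let $\psi$ be a smooth cut-off function, even in $x_3$, equal to $1$ on $Z_{1/2}$, and vanishing for $t<0$ outside $Z_1$ and its mirror image. Choose it with bounded first and second spatial derivatives and $|\cd_t\psi|\le c/\si$. All functions below that contain $\psi$ are set equal to zero for $t>0$. By (\ref{Els}), $\psi u$ solves (\ref{lin}) with $q^\pm=u^\pm\cdot\nabla\psi$ and $g^\pm=g_0^\pm+g_1^\pm-(\psi u^\pm)|_{t=0}\,\delta(t)$, where
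\begin{align*}
g_0^\pm&=-\dv(\psi F^\pm)-\psi f^\pm,\\
g_1^\pm&=(\cd^\pm\psi-\Delta\psi)u^\pm-2(\nabla\psi\cdot\nabla)u^\pm+P\nabla\psi+F^\pm\nabla\psi .
\end{align*}
Every term is a finite measure with compact support, so (\ref{formula}) holds for $\psi u$. The functions $g_1^\pm$ and $q^\pm$ vanish on $Z_{1/2}$. By (\ref{A1}), (\ref{A2}) and (\ref{A3}) their $L_1$ norms are at most $N^{M_3}$.

Let $w$ be the finite energy solution of (\ref{lin}) with data $(g_0,0)$. It is constructed by the Galerkin method in the space of pairs of symmetric solenoidal $W^1_2(\R^3)$ fields whose sum vanishes on the plane. For fixed $(\la,\xi)$ the transformed problem is coercive and (\ref{formula}) solves it, so $w$ is also given by (\ref{formula}). The terms containing $\beta$ drop out of the energy identity. By Theorem \ref{null},
$$\|\nabla YJw\|_{L_2}\le c\|\nabla w\|_{L_2}\le c\big(\|\psi F\|_{L_2}+\|\psi f\|_{L_{2,1}}\big)\le c\,\ep L^2 .$$
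On $Z_\theta$ we have $YJu=YJ(\psi u)$. So (\ref{goal}) will follow if $\nabla YJ(\psi u-w)$ is negligible on $Z_\theta$.

\step5 By (\ref{formula}), $\nabla YJ(\psi u-w)(x,t)$ is the integral of the data $(g-g_0,q)$, taken at $(y,t')$, against the sum of two kernels:
\begin{gather*}
\int e^{\la(t-t')+ik\cdot(x-y)}\,m_1\,dk\,d\la,\\
\int e^{\la(t-t')+i\xi\cdot(x-y)_h+i\eta x_3-i\eta'y_3}\,m_2\,dk\,d\eta'\,d\la .
\end{gather*}
The integration is over the line $\operatorname{Re}\la=1/\si$. Up to constants, $m_1$ is the product of $\hat Y\hat Jk$ with $E_\pm$ or $k/|k|^2$. The symbol $m_2$ is the product of $\hat Y\hat Jk\,E_\pm\mathsf B^{-1}$ with $E_\pm(k')$ or $\xi/|k'|^2$, where $k'=(\xi,\eta')$. With $\hat\varrho(\zeta)=\int e^{-\nu\zeta}\varrho(\nu)\,d\nu$,
\begin{gather*}
\hat J=\hat\varrho(\omega\la)\hat\phi(\omega k),\\
\hat Y=\Big(1-\hat\varrho\big(\tfrac{\si\la_+}K\big)\Big)\Big(1-\hat\varrho\big(\tfrac{\si\la_-}K\big)\Big)\Big(1-\hat\varrho\big(\tfrac{i\xi_1}K\big)\hat\varrho\big(\tfrac{i\xi_2}K\big)\Big).
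\end{gather*}
The factor $\hat J$ decays rapidly in $(\la,k)$. The other factors grow at most polynomially, and the factor containing $\eta'$ has a bounded integral in $\eta'$. All factors are holomorphic in $\la$ for $\operatorname{Re}\la>0$. Shifting the contour to the right, we see that the kernels vanish for $t<t'$. In particular, the term with $\delta(t)$ does not contribute on $Z_\theta$.

\step6 Let $\cd$ be any of the derivatives $\si^{-1}\cd_\la$, $\cd_{\xi_1}$, $\cd_{\xi_2}$, $\cd_\eta$, $\cd_{\eta'}$, and let
$$\mu=\min\{\si|\la_+|,\ \si|\la_-|,\ |\xi|\}.$$
Since $\beta\le1/\si$ and $|\la_\pm+|k|^2|\ge c^{-1}(|\la_\pm|+|k|^2)$, each of the functions
$$\mathsf m=k,\quad k/|k|^2,\quad \xi/|k'|^2,\quad E_\pm(k),\quad E_\pm(k'),\quad\varkappa_\pm,\quad\mathsf p$$
satisfies $|\cd^j\mathsf m|\le c_j\mu^{-j}|\mathsf m|$. By the last remark of Step 3, the same is true of $\mathsf B^{-1}$. On the other hand, $1-\hat\varrho$ has a zero of order $n$ at the origin, so
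$$|\cd^j\hat Y|\le cK^{-j}\min\{1,\mu/K\}^{n-j},\qquad 0\le j\le n .$$
Each derivative of $\hat J$ gains a factor $\omega/\si\le1/K$. In the Leibniz formula the zero of $\hat Y$ compensates the negative powers of $\mu$, and we obtain
$$\int|\cd^nm_1|+\int|\cd^nm_2|\le c\,N^{M_4}K^{-n}.$$
The exponent $M_4$ comes from the integration of $\hat J$ and does not depend on $n$.

Let $(x,t)\in Z_\theta$ and let $(y,t')$, $t'\le t$, lie in the support of $g_1$ or $q$. Then $t-t'\le\si$, and either $t-t'\ge\si/4$ or $|x-y|\ge1/4$. In the latter case one of $|x_1-y_1|$, $|x_2-y_2|$, $|x_3-y_3|$ is at least $1/8$. If it is the last one, then $|x_3|$ or $|y_3|$ is at least $1/16$. In every case we can integrate by parts $n$ times in a suitable variable, and both kernels are bounded by $cN^{M_4}K^{-n}$. Thus
$$|\nabla YJ(\psi u-w)|\le c\,N^{M_3+M_4-\kappa n}\qquad\text{on }Z_\theta .$$
Choosing $n$ with $\kappa n\ge M_3+M_4+2$, we arrive at (\ref{goal}). \qed

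\section{Proof of Theorem \ref{T1}}

\step1 We may assume $\ga\le1$. It is enough to prove the following claim for $N\ge N_0(\ga)$:

\smallskip\noindent{\it if (\ref{crude}) holds in $\cQ=\cQ((x_0,0),1)$ and
\begin{equation}
\int_\cQ\big(|\nabla W|^2+|v|^2\big)\le N^{-\ga},\label{small}
\end{equation}
then $W$ is H\"older continuous for $|x-x_0|\le\frac12$, $-N^{-2}\le t\le0$.}

\smallskip\noindent
Indeed, take $N=N_0\cG$ and $\ep_0=c^{-1}N_0^{-\ga}$, and apply the claim to the rescaled cylinders $\cQ((x_0,t),r/2)$ with $t_0-r^2/16\le t\le t_0$. In the boundary case the term $|v|^2$ is controlled by the Poincar\'e inequality, because $v=0$ on $\Gamma$.

\step2 Let $b(t)=S_1H(x_0,t)$ and $\beta=|b(0)|\le cN$. In the boundary case $b_3=0$, and a rotation about the $x_3$--axis gives $b(0)=\beta\ee$. In the interior case we choose coordinates in which $b(0)=\beta\ee$ and $x_0=(0,0,2)$, and extend the solution symmetrically to the mirror image of $\cQ$. Define $u$ and $\tau$ as in Section 4, and put $\si_0=\tau(1)$.

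Let $h(t)=\|\nabla W(t)\|_{L_2}+\|v(t)\|_{L_2}$, with norms over $B(x_0,1)$. We have $\|H-b\|_{L_2}\le ch$, so (\ref{IND}) gives $|b'|\le ch(1+h+|b|)$. By (\ref{small}) and Gronwall's lemma, $|b|\le c(1+\beta)$, and then
$$|b(t)-b(0)|\le c(1+\beta)(\si_0N^{-\ga})^{1/2}+cN^{-\ga}\qquad\text{for }-\si_0<t<0 .$$
Since $(1+\beta)\si_0\le2$, it follows that
\begin{equation}
\int_{-\si_0}^0\int_{B(x_0,1)}\big(|u|^2+|\nabla u|^2\big)\le cN^{-\ga}.\label{top}
\end{equation}

Regard (\ref{NS}) and (\ref{IND}) as heat equations, with Dirichlet or Neumann conditions on $\Gamma$. Their right-hand sides are bounded in $\LL(\cQ)$ by $cN^2$, hence so is $\nabla^2W$ on $\cQ((x_0,0),\frac78)$. Normalize $p$ to have zero spatial mean. By the trace inequality,
\begin{equation}
\|P\|_{L_1}+\|s\|_{L_1}+\|\Delta u\|_{\mathcal M}\le cN^2\qquad\text{on }B(x_0,\tfrac34)\times(-\tfrac34,0).\label{rough}
\end{equation}

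\step3 Let $\nu$ be the measure $|\nabla u|^2dxdt$ on $B(x_0,1)\times(-\si_0,0)$. Apply the weak type estimate for the maximal function to the images of $\nu$ under the maps $|x-x_0|$ and $t$. This yields $R_0\in(\frac12,\frac34)$ and $t_1\in(-\frac34\si_0,-\frac12\si_0)$ such that for all $d>0$
\begin{equation}
\nu\big\{\big||x-x_0|-R_0\big|<d\big\}+\nu\big\{|t-t_1|<d\si_0\big\}\le cN^{-\ga}d .\label{good}
\end{equation}
Let $\cD=\overline{B(x_0,R_0)}\times[t_1,0]$. For $z=(x,t)\in\cD$ and $\ell\le\frac18$ put
$$\Pi(z,\ell)=B(x,\ell)\times(t-\tau(\ell),t),\qquad\cE(z,\ell)=\frac1\ell\int_{\Pi(z,\ell)}|\nabla u|^2 .$$
With $R$ from Theorem \ref{null}, let $\ell_z\ge0$ be the largest $\ell\le1/(8R)$ such that $\Pi(z,R\ell)\subset\cD$. If $\ell>\ell_z$, then either $\ell>1/(8R)$, or $\Pi(z,\ell)$ lies in one of the two sets in (\ref{good}) with $d=2R\ell$. Here we use $\tau(R\ell)\le R\ell\si_0$. By (\ref{top}), (\ref{good}) and continuity in $\ell$,
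\begin{equation}
\cE(z,\ell)\le cN^{-\ga}\qquad\text{whenever }\ell\ge\ell_z .\label{outer}
\end{equation}

\step4 For $t_1\le t_*\le0$ define
$$\mathfrak m(t_*)=\max\big\{\cE(z,\ell):\ z=(x,t)\in\cD,\ t\le t_*,\ N^{-M}\le\ell\le\tfrac18\big\}.$$
This function is continuous, and $\mathfrak m(t_1)\le cN^{-\ga}$ by (\ref{outer}). We shall show that
\begin{equation}
\mathfrak m(t_*)\le N^{-3\ga/4}\quad\Longrightarrow\quad\mathfrak m(t_*)\le\tfrac12N^{-3\ga/4}.\label{boot}
\end{equation}
Assume the first inequality. For $\ell\le N^{-2}$ we have $\Pi(z,\ell)=Q(z,\ell)$. In the boundary case $\cD$ contains the projections of its points to the plane. So Theorem \ref{finite} applies at every point of $\cD\cap\{t\le t_*\}$. On this set
\begin{equation}
|u|\le cN^{M-2},\qquad[u]_\alpha\le cN^{2M}.\label{hold}
\end{equation}

\step5 Let $z=(x,t)\in\cD$, $t\le t_*$ and $N^{-M}\le\ell\le\ell_z$. Rescale the solution by the factor $\ell$ about the projection of $z$ to the plane $x_3=0$. Then $\beta$ becomes $\beta\ell$, and $\Pi(z,\ell)$ becomes $\cB(1)\times I_0$. Let $a_*$ be the least dyadic number with $a_*\ge N^{-M}/\ell$. We have $a_*\le a_0$, because
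$$(N^{-M}/\ell)^2\le N^{-M}/\ell\le\min\{1,1/(\beta\ell)\}=\si .$$

We check the assumptions of Theorem \ref{decay}. Condition (\ref{A1}) follows from $\mathfrak m(t_*)\le\ep$. Condition (\ref{A3}) and the second part of (\ref{A2}) follow from (\ref{rough}) and (\ref{hold}). For the first part of (\ref{A2}), let $[u]_\rho$ be the mean of $u$ over $B(x,\rho)$ in the original variables, and let $I=(t-\tau(\ell),t)$. By the Poincar\'e inequality,
$$\|[u]_\rho-[u]_{2\rho}\|_{L_2(I)}^2\le c\,\cE(z,2\rho)\le cN^{-3\ga/4},\qquad\ell\le\rho\le\tfrac1{16}.$$
After at most $cL$ doublings of $\rho=R\ell$ we reach a radius in $[\frac1{16},\frac18]$, where (\ref{top}) applies. Hence
$$\ell^{-3}\int_I\int_{B(x,R\ell)}|u|^2\le cL^2N^{-3\ga/4}\le\ep ,$$
which is the first part of (\ref{A2}). Since $\tau(\theta\ell)\le\theta\tau(\ell)$, Theorem \ref{decay} gives
\begin{equation}
\cE(z,\theta\ell)\le cK\,\cE(z,\ell)+N^{-\ga}\qquad\text{for }N^{-\ga/4}\le\theta\le1 .\label{iter}
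\end{equation}

\step6 Let $j=\lceil4M/\ga\rceil$ and $\kappa=\ga/(8j)$. Any $\ell\in[N^{-M},\ell_z]$ can be reached from $\ell_z$ by $j$ applications of (\ref{iter}). By (\ref{outer}),
$$\cE(z,\ell)\le cK^jN^{-\ga}=cN^{-7\ga/8}\le\tfrac12N^{-3\ga/4}.$$
For $\ell\ge\ell_z$ this bound follows from (\ref{outer}) directly. This proves (\ref{boot}).

By continuity, $\mathfrak m(0)\le N^{-3\ga/4}$. So (\ref{hold}) holds on the whole of $\cD$, and the claim of Step 1 follows. \qed

\section{Box Dimension of the Singular Set}

For $z_0\in X$ let $O(z_0,r)$ be the intersection of $Q_T$ with the open parabolic ball of radius $r$ centered at $z_0$. Constants $C$ may depend on the solution, on $X$ and on the exponents, and $r$ is small uniformly in $z_0\in X$. We use the following observation. If a finite measure gives mass at least $r^d/C$ to $O(z_0,r)$ for all $z_0\in\Sigma\cap X$ and all small $r$, then a $2r$--separated subset of $\Sigma\cap X$ has at most $Cr^{-d}$ points. Hence $\dim_B(\Sigma\cap X)\le d$.

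\pf{\ref{T2}}
Let $z_0=(x_0,t_0)\in\Sigma\cap X$ and $t_0'=\min\{T,t_0+r^2/32\}$. The closure of $\cQ((x_0,t_0'),r/4)$ is a relative neighborhood of $z_0$, so (\ref{crit}) must fail for $\cQ((x_0,t_0'),r)$. Since $\cG\le C/r$, we get
$$\int_{O(z_0,r)}|\nabla W|^2\ge r^{1+\ga}/C .$$
Thus $\dim_B(\Sigma\cap X)\le1+\ga$ for every $\ga>0$. \qed

\pf{\ref{T3}}
\step1 Near $X$ we have $W\in L_{10/3}$ and $|W||\nabla W|\in L_{5/4}$. The field $\nabla p$ is locally the sum of a singular integral of an $L_{5/4}$ function and a field that is harmonic in $x$ and belongs to $\LL$. So $\nabla p\in L_{5/4}$ near $X$. Fix $\frac{25}{23}<d'<d<2$. It is enough to show that $z_0$ is regular if $r$ is small and
\begin{equation}
\int_{O(z_0,r)}\big(|\nabla W|^2+|W|^{10/3}+|\nabla p|^{5/4}\big)\le r^d .\label{int}
\end{equation}

\step2 Let $V(t)=S_rv(x_0,t)$ for $t$ in the time interval $I$ of $O(z_0,r)$. By (\ref{int}), (\ref{NS}) and H\"older's inequality,
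$$\frac1{|I|}\int_I|V|\le c\,r^{\frac{3(d-5)}{10}},\qquad\int_I|V'|\le c\,r^{\frac{d-3}2}+c\,r^{\frac{4d}5-2}.$$
For $d=\frac{25}{23}$ these exponents equal $-\frac{27}{23}$, $-\frac{22}{23}$ and $-\frac{26}{23}$. Hence $\sup_I|V|\le c\,r^{-27/23}$. Put $\rho=r^{d'}$ and $x(t)=x_0+\int_{t_0}^tV$. Since $2d'-\frac{27}{23}>1$, we have $|x(t)-x_0|\le r/4$ for $|t-t_0|\le2\rho^2$.

\step3 Define
\begin{gather*}
\tilde v(y,t)=v(x(t)+y,t)-V(t),\qquad\tilde H(y,t)=H(x(t)+y,t),\\
\tilde p(y,t)=p(x(t)+y,t)+V'(t)\cdot y .
\end{gather*}
We have $V'\in L_{3/2}(I)$, because $\cd_tv\in\LL$. The new triple is again a suitable weak solution. Its energy inequality is obtained by combining (\ref{LEI}) for $\zeta(x-x(t),t)$ with (\ref{NS}) tested by $V(t)\zeta(x-x(t),t)$.

Consider it in $\cQ=Q((0,t_0'),\rho)$, where $t_0'=\min\{T,t_0+\rho^2/32\}$. From $|V|\le Cr^{-3/2}$ and $\|V'\|_{L_{3/2}}\le Cr^{-8/3}$ we get $\cG\le C/\rho$. By the Sobolev inequality,
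$$\|\tilde v(t)\|_{L_2(B(0,\rho))}\le c\rho\,\|v(t)-V(t)\|_{L_6(B(x_0,r))}\le c\rho\,\|\nabla v(t)\|_{L_2(B(x_0,r))}.$$
Therefore
$$\frac1\rho\int_\cQ\big(|\nabla\tilde v|^2+|\nabla\tilde H|^2\big)+\frac1{\rho^3}\int_\cQ|\tilde v|^2\le c\,r^{d-d'}.$$
Choose $\ga>0$ with $\ga d'<d-d'$. For small $r$ the interior case of Theorem \ref{T1} applies, and $\tilde v$, $\tilde H$ are H\"older continuous near $(0,t_0)$. As $V$ is H\"older continuous, $z_0$ is regular. \qed

\end{document}
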